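\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\head}[1]{\vskip .1in\noindent{\bf #1}}
\newcommand{\gap}{\vskip .1in\noindent}
\title{Minimal two-spheres in manifolds with pointwise pinched Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a compact simply connected Riemannian manifold of dimension $n\geq 4$ with nonnegative sectional curvature, and let $K_{\max}(q)$ be the largest sectional curvature at the point $q$. We show that if
$$\Ric \geq \frac{2}{3}(n-1)K_{\max}>0$$
at each point, then $M$ is homeomorphic to a sphere. The constant $2/3$ is independent of $n$, and the Cayley plane shows that it cannot be lowered to $3/5$. The proof rests on a Morse index estimate for minimal two-spheres which needs only partial traces of the curvature to be positive.
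\end{abstract}

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $n$, and regard $S^2$ as ${\mathbb C}\cup\{\infty\}$ with coordinate $z=x+iy$. A map $f:S^2\to M$ is {\em harmonic\/} if it is a critical point of the energy
$$E(f)=\frac12\int_{S^2}\left(|f_x|^2+|f_y|^2\right)dxdy.$$
A nonconstant harmonic two-sphere is conformal and has finitely many branch points, so we also call it a {\em minimal two-sphere}. Its {\em Morse index\/} is the largest dimension of a space of sections of $f^*TM$ on which the second variation
\begin{equation}
d^2E(f)(V,V)=\int_{S^2}\left[|\nabla V|^2-R(f_x,V,f_x,V)-R(f_y,V,f_y,V)\right]dxdy
\label{E:second}
\end{equation}
is negative definite. Here $R(X,Y,X,Y)$ is the sectional curvature $K$ when $X,Y$ are orthonormal, and we write $R(X,Y)$ for the skew endomorphism with $\langle R(X,Y)V,W\rangle=R(X,Y,V,W)$. Lower bounds for the index have topological consequences because of the following result, whose proof uses the perturbed energy of Sacks and Uhlenbeck \cite{SU}.

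\head{Existence Theorem (Micallef and Moore \cite{MM}).} {\sl If $M$ is compact and $\pi_j(M)\neq0$ for some $j\geq2$, then $M$ contains a minimal two-sphere of Morse index at most $j-2$.}

\gap
Our goal is a sphere theorem in which the Ricci curvature is compared with the largest sectional curvature $K_{\max}$ {\em at the same point}.

When the upper bound on $K$ is uniform over $M$, theorems of this kind can be proven with geodesics, as was done by Hartman \cite{Ha} and Shen \cite{Sh}. Such arguments compare lengths with a single curvature scale, which a pointwise hypothesis does not provide. In the pointwise setting, Xu and Gu \cite{XG} used the Ricci flow to show that $M$ is diffeomorphic to a spherical space form if
$$\Ric>\theta_n(n-1)K_{\max},\qquad \theta_n=1-\frac{6}{5(n-1)}.$$
The constant $\theta_n$ tends to one, whereas the compact symmetric spaces of rank one suggest the value $3/5$, attained by the Cayley plane. This raises the question of whether {\em any\/} constant less than one works in all dimensions.

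The theory of positive isotropic curvature cannot answer this question. That condition underlies the pointwise sphere theorems of \cite{MM} and of Brendle and Schoen \cite{BS}, the recent index estimate of Chow and Wang \cite{CW}, and the classification completed by Brendle and Tsiamis \cite{BT}. But there are curvature tensors with $0\leq K\leq1$ and $\Ric\geq n-3$ which have negative isotropic curvatures; see Remark~6.2. We answer the question for manifolds of nonnegative sectional curvature:

\head{Theorem 1.1.} {\sl Let $M$ be a compact simply connected Riemannian manifold of dimension $n\geq4$. If at each point
\begin{equation}
K\geq0\quad\hbox{and}\quad \Ric\geq\frac23(n-1)K_{\max}>0,
\label{E:twothirds}
\end{equation}
then $M$ is homeomorphic to $S^n$. The same conclusion holds if there is a positive continuous function $\Lambda$ on $M$ with $|K|\leq\Lambda$ and $\Ric>\frac16(5n-4)\Lambda$.}

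\gap
Thus for nonnegative curvature the best constant valid in all dimensions lies between $3/5$ and $2/3$. We do not determine it. Moreover, unlike \cite{XG}, we need a lower bound on the sectional curvature, and we obtain only a homeomorphism.

There is a consequence for scalar curvature. Gu and Xu \cite{GX} proved a sphere theorem in which $\Scal/K_{\max}$ may fall short of $n(n-1)$ by less than $12/5$. With nonnegative curvature the deficit may grow linearly in $n$:

\head{Corollary 1.2.} {\sl A compact simply connected Riemannian manifold of dimension $n\geq4$ is homeomorphic to $S^n$ if at each point
$$K\geq0\quad\hbox{and}\quad \Scal\geq\left[n(n-1)-\frac23(n-1)\right]K_{\max}>0.$$}

\noindent
Linear growth is the best possible order, since the product $S^2\times S^{n-2}$ of unit spheres has deficit $4(n-2)$.

In fact we need only part of the Ricci curvature to be large.

\head{Definition.} For a unit vector $e$, let $\kappa_1\leq\cdots\leq\kappa_{n-1}$ be the eigenvalues of the quadratic form $V\mapsto R(e,V,e,V)$ on $e^\bot$. For $1\leq k\leq n-1$, the $k$-th {\em intermediate Ricci curvature\/} is $\Ric_k(e)=\kappa_1+\cdots+\kappa_k$.

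\head{Main Theorem 1.3.} {\sl Let $M$ be a compact Riemannian manifold of dimension $n\geq4$, let $-1\leq\delta\leq1/4$, and let $\Lambda$ be a positive continuous function on $M$ such that $\delta\Lambda\leq K\leq\Lambda$ at each point. Suppose that for some $k$,
\begin{equation}
\Ric_k>\left[\frac{1-\delta}{3}(k+1)+c(\delta)\right]\Lambda,\quad\hbox{where}\quad c(\delta)=\frac{3(1+\delta)(3-\delta)}{16(1-\delta)}.
\label{E:main}
\end{equation}
Then every minimal two-sphere in $M$ has Morse index at least $n-k$, and $\pi_j(M)=0$ for $2\leq j\leq n-k+1$.}

\gap
Along a geodesic one estimates the index with a parallel orthonormal frame, and so only traces of the curvature matter. Along a two-sphere, the usual substitute is a space of holomorphic sections. Their lengths cannot be controlled, so a single direction of negative curvature can dominate the second variation.

We start instead from an idea of Moore and Ream \cite[\S\S5, 7]{MR}. They write a variation as a function times a fixed section of a trivial summand of the normal bundle. This turns (\ref{E:second}) into a scalar form, which they compare with an area form weighted by the curvature, so that a pointwise hypothesis suffices. In their computation the connection on the summand is taken to be flat. We carry out the reduction for the whole of $f^*TM$ and keep track of its curvature. To do so, we solve Poisson's equation with a curvature-weighted area form as source, and transport an orthonormal frame along the gradient lines of the solution. The outcome is:

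\head{Index Theorem 1.4.} {\sl Let $M$ be a compact Riemannian manifold of dimension $n$, let $1\leq p\leq n$, and let $\mu$ be a positive continuous function on $M$. Suppose that at each point, for every orthonormal pair $e_1,e_2$ and every orthonormal $p$-tuple $v_1,\ldots,v_p$,
\begin{equation}
\sum_{i=1}^p\left[R(e_1,v_i,e_1,v_i)+R(e_2,v_i,e_2,v_i)\right]>\frac12\sum_{i=1}^p\left[\mu+\frac{|R(e_1,e_2)v_i|^2}{\mu}\right].
\label{E:trace}
\end{equation}
Then every minimal two-sphere in $M$ has Morse index at least $n-p+1$.}

\gap
The paper is arranged as follows. In \S\ref{S:potential} we construct the potential and show that its critical points and the gradient lines joining them form a graph without cycles. In \S\ref{S:frames} we use this fact to build a continuous frame, and we estimate its energy. Theorem~1.4 follows in \S\ref{S:index}. In \S\ref{S:pinching} we show that (\ref{E:main}) implies (\ref{E:trace}), and in \S\ref{S:homotopy} we draw the topological conclusions and give examples.

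Two ingredients of the construction are familiar from other settings. Parallel transport along a family of curves is the radial gauge of gauge theory, used for instance in \cite{Uh}. The exponential of the potential is the weight in the zero modes of Aharonov and Casher \cite{AC}.

\section{A potential and its gradient lines}
\label{S:potential}

In this section and the next, $m\,dxdy$ is a smooth two-form on $S^2$ with $m\geq0$ and with only finitely many zeros. Gradients, lengths and the Laplacian $\Delta=\partial_x^2+\partial_y^2$ refer to the Euclidean metric on ${\mathbb C}$.

\head{Lemma 2.1.} {\sl For every $\eta>0$ there is a smooth function $w:{\mathbb C}\to{\mathbb R}$ such that
\begin{enumerate}
\item $\tilde m=-\Delta w$ satisfies $(1+\eta)^{-1}m\leq\tilde m\leq(1+\eta)m$,
\item $\nabla w$ is bounded and $w(z)\to-\infty$ as $|z|\to\infty$, and
\item $w$ has finitely many critical points, all nondegenerate.
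\end{enumerate}}

\noindent
Proof: Let $a=\int m\,dxdy>0$. The two-form $[m-(a/\pi)(1+|z|^2)^{-2}]dxdy$ is smooth on $S^2$ and has integral zero, so it equals $-\Delta u\,dxdy$ for a smooth function $u$ on $S^2$. Then
$$w_0=u-\frac{a}{4\pi}\log(1+|z|^2)$$
satisfies $-\Delta w_0=m$ and $\nabla w_0=-az/(2\pi|z|^2)+O(|z|^{-2})$. Choose $r$ so that neither $m$ nor $\nabla w_0$ vanishes for $|z|\geq r$. Let $\chi$ be a smooth function which is one for $|z|\leq r$ and zero for $|z|\geq2r$, and set $w=w_0+\chi\ell$, where $\ell$ is a linear function of $x$ and $y$.

If $\ell$ is small, conditions 1 and 2 hold, because $\tilde m$ differs from $m$ only on the annulus $r\leq|z|\leq2r$, where $m>0$. For small $\ell$ there are also no critical points with $|z|\geq r$. By Sard's theorem we can choose $\ell$ so that $-\nabla\ell$ is a regular value of $\nabla w_0$, and then condition 3 holds. QED

\gap
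Fix such a function $w$, and let $\phi_t$ be the flow of $Z=-\nabla w$, which is defined for all $t\in{\mathbb R}$. Since $\Delta w\leq0$, every critical point is a local maximum or a saddle. Since the sets $\{w\geq b\}$ are compact, $\phi_t(z)$ converges to a critical point $\alpha(z)$ as $t\to-\infty$. A nonconstant trajectory which stays bounded as $t\to+\infty$ converges to a saddle, and each saddle has exactly two incoming and two outgoing trajectories.

It follows that only finitely many nonconstant trajectories are bounded. We call them {\em edges}. Together with the critical points they form a finite graph $\Gamma\subset{\mathbb C}$.

\head{Lemma 2.2.} {\sl The graph $\Gamma$ contains no cycle.}

\gap
Proof: A cycle would be a Jordan curve invariant under $\phi_t$, and so the bounded open region inside it would also be invariant. Every point of that region would then be a critical point or lie on an edge. This is impossible, since $\Gamma$ has measure zero. QED

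\gap
Let ${\cal C}$ be the set of critical values of $w$. By nondegeneracy, on each compact set $\{w\geq b\}$ we have $|\nabla w|^2\geq\varepsilon\,\hbox{dist}(w,{\cal C})$ for some $\varepsilon>0$. Along a trajectory, arc length is $|dw|/|\nabla w|$. Hence when $w(z)\geq b$, the trajectory from $\alpha(z)$ to $z$ has length at most
\begin{equation}
\int_b^{\max w}\frac{d\tau}{\sqrt{\varepsilon\,\hbox{dist}(\tau,{\cal C})}}<\infty.
\label{E:length}
\end{equation}
The edges have finite length for the same reason. We let $\gamma_z:[0,1]\to{\mathbb C}$ be the trajectory from $\alpha(z)$ to $z$, parametrized with constant speed. It is a constant curve when $z$ is critical.

\head{Lemma 2.3.} {\sl If $z_i\to z$, then the curves $\gamma_{z_i}$ have uniformly bounded speed. A subsequence of them converges uniformly to a curve which starts at a critical point, runs along finitely many edges, and then runs along $\gamma_z$, possibly pausing at critical points.}

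\gap
Proof: The speeds $L_i$ are bounded by (\ref{E:length}). After passing to a subsequence, $L_i\to L$, the point $\alpha(z_i)$ is independent of $i$, and $\gamma_{z_i}$ converges uniformly to a curve $\gamma$ ending at $z$. If $L=0$, then $z$ is critical and there is nothing more to prove.

Otherwise, $w\circ\gamma$ is nonincreasing. On any interval on which $\gamma$ avoids the critical points we have $\gamma'=LZ/|Z|$, so $w\circ\gamma$ is strictly decreasing there. Thus $\gamma$ never returns to a critical point which it has left. Between consecutive critical points it traces an edge, and after the last one it traces $\gamma_z$. QED

\section{Frames of small energy}
\label{S:frames}

Let ${\bf E}$ be a real vector bundle of rank $n$ over $S^2$, with a fiber metric and a metric connection $\nabla$, and let $F=\nabla_x\nabla_y-\nabla_y\nabla_x$ be the curvature. By a {\em frame\/} we mean a family $s$ of linear isometries $s(z):{\mathbb R}^n\to{\bf E}_z$, for $z\in{\mathbb C}$. For $v\in{\mathbb R}^n$ we write $s_v$ for the section $z\mapsto s(z)v$.

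\head{Theorem 3.1.} {\sl Suppose that $|F|\leq Cm$ for some constant $C$, and let $\eta>0$. Then there are a bounded positive smooth function $\psi$ on ${\mathbb C}$ and a locally Lipschitz frame $s$ such that for every $v\in{\mathbb R}^n$, the section $\psi s_v$ lies in the Sobolev space $L^2_1(S^2,{\bf E})$ and
\begin{equation}
\int_{S^2}|\nabla(\psi s_v)|^2dxdy\leq\frac{1+\eta}{2}\int_{S^2}\psi^2\left[m|v|^2+\frac{|Fs_v|^2}{m}\right]dxdy.
\label{E:frame}
\end{equation}}

\noindent
At the zeros of $m$ we interpret $|Fs_v|^2/m$ as zero. For the proof we take $w$ and $\tilde m$ from Lemma~2.1, set $\psi=e^w$, and proceed in four steps.

\head{I. Construction and continuity of the frame.} By Lemma~2.2, we can choose isometries $s(q):{\mathbb R}^n\to{\bf E}_q$ at the critical points so that parallel transport along each edge carries the isometry at one end to the isometry at the other. For any $z$, we define $s(z)$ by parallel transport of $s(\alpha(z))$ along $\gamma_z$. Then $s$ is parallel along every trajectory, including its limit points.

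To see that $s$ is continuous, let $z_i\to z$, and pass to a subsequence for which $\gamma_{z_i}\to\gamma$ as in Lemma~2.3. Let $A$ be the connection form in a smooth orthonormal trivialization of ${\bf E}$ over ${\mathbb C}$. Parallel transport along $\gamma_{z_i}$ is the solution $P_i$ of
$$P_i(\tau)=I-\int_0^\tau A(\gamma_{z_i})(\gamma_{z_i}')\,P_i\,d\tau'.$$
The $P_i$ are uniformly Lipschitz, so a further subsequence converges uniformly. Since $\gamma_{z_i}'\to\gamma'$ weak$^*$ in $L^\infty$, the limit satisfies the same equation along $\gamma$. Therefore $s(z_i)$ converges to the parallel transport of $s(\gamma(0))$ along $\gamma$. This is $s(z)$, because $s$ is parallel along the edges and along $\gamma_z$. As every sequence $z_i\to z$ has such a subsequence, $s$ is continuous.

\head{II. The derivative of the frame.} Let $U$ be the set of noncritical points $z$ for which $\alpha(z)$ is a local maximum. This set is open and invariant under the flow. Its complement $Y$ consists of the critical points and the finitely many trajectories which leave saddles.

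Let $j_t$ be the Jacobian determinant of $\phi_t$. Since $\hbox{div}\,Z=\tilde m$, we have $\partial_tj_t=(\tilde m\circ\phi_t)j_t$. At a nondegenerate maximum the linearization of $Z$ is positive definite. Hence $d\phi_t$ and $j_t$ tend to zero exponentially as $t\to-\infty$, locally uniformly on $U$. In particular,
\begin{equation}
\int_{-\infty}^0\tilde m(\phi_tz)\,j_t(z)\,dt=1\quad\hbox{for }z\in U.
\label{E:mass}
\end{equation}
With $\omega=dx\wedge dy$, the identity $d\phi_t(Z)=Z\circ\phi_t$ gives
\begin{equation}
\omega(Z(\phi_tz),d\phi_tX)=j_t(z)\,\omega(Z(z),X)\quad\hbox{for }X\in T_z{\mathbb C}.
\label{E:area}
\end{equation}

Fix $z_0\in U$, and let $\sigma$ be a smooth frame near $q=\alpha(z_0)$ with $\sigma(q)=s(q)$. Write $P_t$ for parallel transport from $\phi_tz$ to $z$ along the trajectory. For large $T$ and $z$ near $z_0$, define the smooth frame $s^T(z)=P_{-T}\,\sigma(\phi_{-T}z)$. Then $s^T\to s$ uniformly near $z_0$.

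Consider the section $S(z,t)$ at $\phi_tz$ which is parallel in $t$ and equals $\sigma_v$ at $t=-T$. Commuting covariant derivatives and using (\ref{E:area}), we find
$$\nabla_t\nabla_XS=\omega(Z,d\phi_tX)\,FS=j_t\,\omega(Z(z),X)\,FS.$$
Integration from $-T$ to $0$ yields
$$\nabla_Xs^T_v=P_{-T}\left(\nabla_{d\phi_{-T}X}\,\sigma_v\right)+\omega(Z,X)\int_{-T}^0P_t(FS)\,j_t\,dt.$$
The right-hand side converges uniformly near $z_0$ as $T\to\infty$, the first term to zero. Hence $s$ is $C^1$ on $U$, with
\begin{equation}
\nabla_Xs_v=\omega(Z,X)\,b_v,\qquad b_v(z)=\int_{-\infty}^0P_t\big((Fs_v)(\phi_tz)\big)\,j_t(z)\,dt.
\label{E:derivative}
\end{equation}
In particular, $|\nabla s_v|=|Z||b_v|$.

\head{III. The frame is locally Lipschitz.} By (\ref{E:mass}) and the hypothesis on $F$, we have $|b_v|\leq(1+\eta)C|v|$. So $\nabla s_v$ is bounded on $U$. By Sard's theorem, almost every horizontal or vertical line meets $Y$ in a countable set. A continuous function of one variable whose derivative exists and is bounded off a countable set is Lipschitz, with the same bound. Thus in any square, $s_v$ is uniformly Lipschitz on almost every horizontal and vertical segment. By continuity the same holds on all of them, and $s$ is locally Lipschitz on ${\mathbb C}$.

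\head{IV. The energy estimate.} Set $H=\tilde m|v|^2+|Fs_v|^2/\tilde m$. By (\ref{E:mass}), (\ref{E:derivative}) and the Cauchy--Schwarz inequality,
$$|v|^2+|b_v(z)|^2\leq\int_{-\infty}^0H(\phi_tz)\,j_t(z)\,dt\quad\hbox{for }z\in U.$$
Since $s_v$ has constant length and $|\nabla\psi|=\psi|Z|$,
$$|\nabla(\psi s_v)|^2=|\nabla\psi|^2|v|^2+\psi^2|\nabla s_v|^2=\psi^2|Z|^2\left(|v|^2+|b_v|^2\right)$$
on $U$, which has full measure. We integrate, apply Tonelli's theorem, and for each $t$ make the change of variables $\zeta=\phi_tz$, which has Jacobian $j_t(z)$. This gives
$$\int_{\mathbb C}|\nabla(\psi s_v)|^2dxdy\leq\int_UH(\zeta)\left[\int_0^\infty(\psi^2|Z|^2)(\phi_\tau\zeta)\,d\tau\right]dxdy.$$
Now
$$\frac{d}{d\tau}\psi^2(\phi_\tau\zeta)=-2(\psi^2|Z|^2)(\phi_\tau\zeta),$$
so the inner integral is at most $\psi^2(\zeta)/2$. Therefore
$$\int_{\mathbb C}|\nabla(\psi s_v)|^2dxdy\leq\frac12\int_{\mathbb C}\psi^2H\,dxdy,$$
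and (\ref{E:frame}) follows from condition 1 of Lemma~2.1.

The right-hand side of (\ref{E:frame}) is finite. So $\psi s_v$ is bounded, is locally Lipschitz on ${\mathbb C}$, and has finite Dirichlet integral. A logarithmic cutoff at $\infty$ shows that it lies in $L^2_1(S^2,{\bf E})$. This proves Theorem~3.1.

\section{Morse index estimates}
\label{S:index}

We now prove the Index Theorem~1.4. The set of all choices of a point and of vectors $e_1,e_2,v_1,\ldots,v_p$ is compact. We may therefore assume that $\mu$ is smooth, and choose $\eta>0$ so that (\ref{E:trace}) still holds when its right-hand side is multiplied by $1+\eta$. In other words, the quadratic form
$$B(V)=R(e_1,V,e_1,V)+R(e_2,V,e_2,V)-\frac{1+\eta}{2}\left[\mu|V|^2+\frac{|R(e_1,e_2)V|^2}{\mu}\right]$$
has positive trace on every $p$-dimensional subspace.

Let $f:S^2\to M$ be a minimal two-sphere, and set $\rho=|f_x|^2=|f_y|^2$. Away from the branch points, $f_x=\sqrt\rho\,e_1$ and $f_y=\sqrt\rho\,e_2$ for an orthonormal pair $e_1,e_2$. The curvature of ${\bf E}=f^*TM$ is $F=\pm\rho R(e_1,e_2)$, the sign being irrelevant. We put
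$$m=(\mu\circ f)\rho.$$
Then $m\,dxdy$ is a smooth two-form on $S^2$ which vanishes only at the branch points, and $|F|\leq Cm$. Take $\psi$ and $s$ from Theorem~3.1, and define a quadratic form on ${\mathbb R}^n$ by
$$Q(v)=d^2E(f)(\psi s_v,\psi s_v).$$
Substituting (\ref{E:frame}) into (\ref{E:second}), we obtain
$$Q(v)\leq-\int_{S^2}B(s_v)\,\psi^2\rho\,dxdy.$$

If $v_1,\ldots,v_p$ are orthonormal in ${\mathbb R}^n$, then $s_{v_1},\ldots,s_{v_p}$ are orthonormal {\em at every point\/} of ${\mathbb C}$. Hence
$$\sum_{i=1}^pQ(v_i)\leq-\int_{S^2}\left[\sum_{i=1}^pB(s_{v_i})\right]\psi^2\rho\,dxdy<0.$$
Applying this to eigenvectors for the $p$ largest eigenvalues of $Q$, we see that the $p$-th largest eigenvalue is negative. So $Q$ has at least $n-p+1$ negative eigenvalues, and $d^2E(f)$ is negative definite on a subspace of $L^2_1(S^2,{\bf E})$ of dimension $n-p+1$. Smooth sections are dense in $L^2_1$ and $d^2E(f)$ is continuous there, so the subspace may be taken to consist of smooth sections. QED

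\section{Pinching and the curvature tensor}
\label{S:pinching}

This section is algebraic. Its first lemma is Berger's estimate \cite{Be} (see also Karcher \cite{Ka}), which we prove in the form that we need.

\head{Lemma 5.1.} {\sl Let $R^0$ be an algebraic curvature tensor whose sectional curvatures lie in $[-d,d]$, and let $e_1,e_2$ be orthonormal. Then
$$|R^0(e_1,e_2)V|\leq\frac43d\,|V|\ \hbox{ for all }V,\qquad |R^0(e_1,e_2)V|\leq d\,|V|\ \hbox{ for }V\in\hbox{\rm span}(e_1,e_2).$$}

\noindent
Proof: The form
$$T(X,V;Y,W)=\frac12\left[R^0(X,Y,V,W)+R^0(V,Y,X,W)\right]$$
is symmetric in $(X,V)$ and in $(Y,W)$, and $|T(X,X;Y,Y)|\leq d|X|^2|Y|^2$. A symmetric bilinear form has the same norm as its quadratic form. Using this fact twice, we get $|T|\leq d$ on unit vectors. The first Bianchi identity gives
$$R^0(X,Y,V,W)=\frac23\left[T(X,V;Y,W)-T(X,W;Y,V)\right],$$
which proves the first inequality. For the second, we may rotate $e_1,e_2$ in their plane so that $V$ is a multiple of $e_1$, and then use $R^0(e_1,e_2,e_1,W)=T(e_1,e_1;e_2,W)$. QED

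\head{Lemma 5.2.} {\sl Under the hypotheses of Main Theorem~1.3, condition (\ref{E:trace}) holds with $p=k+1$ and $\mu=\frac23(1-\delta)\Lambda$.}

\gap
Proof: We work at one point and scale so that $\Lambda=1$ there. Set
$$\lambda=\frac{1+\delta}{2}\geq0,\qquad d=\frac{1-\delta}{2},\qquad\hbox{so that}\quad\mu=\frac43d\quad\hbox{and}\quad\lambda+d=1.$$
Subtracting from $R$ the tensor of constant curvature $\lambda$ leaves a tensor $R^0$ as in Lemma~5.1. Thus $R(e_1,e_2)=\lambda J+F_0$, where $F_0=R^0(e_1,e_2)$, and $J$ is a rotation through a right angle on $P=\hbox{span}(e_1,e_2)$ and is zero on $P^\bot$.

Both sides of (\ref{E:trace}) depend only on the span of $v_1,\ldots,v_p$. We may therefore assume that $v_i\perp P$ for $i\geq3$, and for these vectors $|R(e_1,e_2)v_i|\leq\mu$. For $i=1,2$ we have $Jv_i\in P$, so
$$|\langle Jv_i,F_0v_i\rangle|=|\langle F_0Jv_i,v_i\rangle|\leq d,$$
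and hence
$$|R(e_1,e_2)v_i|^2\leq\lambda^2+2\lambda d+\mu^2=1-d^2+\mu^2.$$
It follows that the right-hand side of (\ref{E:trace}) is at most
\begin{equation}
p\mu+\frac{1-d^2}{\mu}=2\left[\frac{1-\delta}{3}(k+1)+c(\delta)\right].
\label{E:right}
\end{equation}

On the other hand, for a unit vector $e$, the form $V\mapsto R(e,V,e,V)$ on the whole tangent space has eigenvalues $0,\kappa_1,\ldots,\kappa_{n-1}$. Since $\Ric_k(e)>0$, we have $\kappa_k>0$, so the $k+1$ smallest of these eigenvalues are $0,\kappa_1,\ldots,\kappa_k$. The trace over any $(k+1)$-dimensional subspace is at least their sum, which is $\Ric_k(e)$. Hence the left-hand side of (\ref{E:trace}) is at least $\Ric_k(e_1)+\Ric_k(e_2)$, and this exceeds (\ref{E:right}) by (\ref{E:main}). QED

\section{Vanishing of homotopy groups}
\label{S:homotopy}

We can now assemble the proofs of the results stated in the introduction.

\head{Proof of Main Theorem 1.3:} By Lemma~5.2 and the Index Theorem~1.4, every minimal two-sphere has Morse index at least $n-(k+1)+1=n-k$. If $j\geq2$ and $\pi_j(M)\neq0$, the Existence Theorem provides one of index at most $j-2$. Therefore $j\geq n-k+2$. QED

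\head{Proof of Theorem 1.1:} Let $k=\lceil n/2\rceil+1$, which is at most $n-1$ because $n\geq4$. Whenever $K\leq\Lambda$, we have $\Ric_k\geq\Ric-(n-1-k)\Lambda$. So (\ref{E:main}) follows from
\begin{equation}
\Ric>\left[n-\frac{2+\delta}{3}(k+1)+c(\delta)\right]\Lambda.
\label{E:ricci}
\end{equation}
Note that $k+1\geq n/2+2$. Under hypothesis (\ref{E:twothirds}) we take $\delta=0$ and $\Lambda=K_{\max}$, which is continuous. Since $c(0)=9/16$, the bracket in (\ref{E:ricci}) is at most
$$\frac23n-\frac43+\frac9{16}<\frac23(n-1).$$
Under the second hypothesis we take $\delta=-1$. Since $c(-1)=0$, the bracket is at most $(5n-4)/6$.

In either case, Main Theorem~1.3 gives $\pi_j(M)=0$ for $2\leq j\leq\lfloor n/2\rfloor$. As $M$ is simply connected, the Hurewicz theorem and Poincar\'e duality show that $M$ is a homotopy sphere. It is homeomorphic to $S^n$ by the theorems of Smale \cite{Sm} for $n\geq5$ and Freedman \cite{Fr} for $n=4$. QED

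\head{Proof of Corollary 1.2:} For every unit vector $e$,
$$\Scal\leq2\Ric(e)+(n-1)(n-2)K_{\max}.$$
The hypothesis therefore implies $\Ric\geq\frac23(n-1)K_{\max}$, and Theorem~1.1 applies. QED

\head{Remark 6.1.} The symmetric spaces of rank one, scaled so that $K_{\max}=1$, show how much room is left. The Cayley plane has $n=16$ and $\Ric=9=\frac35(n-1)$. Complex projective space has $K\geq1/4$, $\pi_2\neq0$, and $\Ric_k=k/4$ for $k\leq n-2$. So when $\delta=1/4$, the coefficient $(1-\delta)/3$ in (\ref{E:main}) cannot be lowered, whatever constant replaces $c(\delta)$.

When $\delta=0$, condition (\ref{E:main}) follows from $\Ric_k\geq(k/3+1)\Lambda$. The round sphere satisfies this with $k=2$, and the quaternionic projective plane satisfies it with $k=6$. In both cases $\pi_{n-k+2}(M)\neq0$, so the range of $j$ in Main Theorem~1.3 cannot be extended.

\head{Remark 6.2.} Condition (\ref{E:twothirds}) does not imply nonnegative isotropic curvature. Let $\Pi$ be the orthogonal projection from ${\mathbb R}^n$ to the span of $e_1,\ldots,e_4$, let $\beta=e^1\wedge e^2+e^3\wedge e^4$, and let $R$ be the algebraic curvature tensor with
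$$R(X,Y,X,Y)=|X\wedge Y|^2-|\Pi X\wedge\Pi Y|^2+\beta(X,Y)^2.$$
Then $0\leq K\leq K_{\max}=1$, and $\Ric(e)=n-1-2|\Pi e|^2\geq n-3$ for unit vectors $e$. So (\ref{E:twothirds}) holds when $n\geq7$. But $R_{1234}=2/3$, and
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}=-\frac43.$$

\end{document}
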